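\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Int}{Int}

\title{Symmetry of hypersurfaces with foliated $C^1$ boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F$ be a singular Riemannian foliation of $\R^{n+1}$, for instance the orbit decomposition of a connected group of isometries. We show that a connected minimal or constant mean curvature (CMC) hypersurface, assumed only $C^1$ up to its boundary, is locally $\F$-invariant once its Cauchy data are $\F$-invariant along an open piece of the boundary. The same holds for $C^2$ elliptic Weingarten hypersurfaces and $C^4$ Helfrich hypersurfaces. This removes the analyticity of the boundary, the supporting sphere and the group from a theorem of Ma, Qian, Wu and Zhang. The tools are a leafwise linearization and a Carleman estimate whose weight is singular at the boundary. We also characterize the analytic foliations that are inherited in this way, and we construct compact embedded minimal hypersurfaces which span a single orbit without being invariant.
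\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A solution of the Plateau problem may or may not be as symmetric as its boundary. Positive results are known for area-minimizing currents (Lawson \cite{Lawson}, Morgan \cite{Morgan}) and for reflections (Schoen \cite{Schoen}). Recently Espinar \cite{Espinar} and Maximo--Nunes \cite{MN} proved that an immersed CMC disk bounded by a circle is rotational. For general hypersurfaces one prescribes the contact angle too, and is led to

\begin{problem}\label{P1}
Which symmetries of the boundary and the contact angle are forced on the interior, and how much boundary regularity does this require?
\end{problem}

Extending work of Palmer and P\'ampano \cite{PP} on circles, Ma, Qian, Wu and Zhang \cite[Theorem 1.3]{MQWZ} gave the following answer. Let $G\subset SO(n+1)$ be compact and connected. Suppose that a boundary component is real analytic, lies in a sphere $S^n(R)$, and is $G$-invariant together with its contact angle. If the hypersurface is minimal, CMC, of constant $r$-th mean curvature $H_r>0$ with an elliptic point, or of Helfrich type, then it is locally $G$-invariant. They continue it analytically across the boundary and apply the Cauchy--Kovalevskaya theorem to the Jacobi fields generated by $G$. When everything is smooth up to the boundary, classical unique continuation can replace analyticity. For results of this kind, also in higher codimension, see Leung \cite{Leung}, Santos \cite[Lemma 2.1]{Santos} and Gao--Luo--Ma--Yin \cite[Section 2.2]{GLMY}.

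These methods meet two obstacles. First, on a hypersurface which is only $C^1$ up to the boundary, the Jacobi operator has merely continuous leading coefficients and an unbounded potential. Unique continuation fails in general even for H\"older coefficients \cite{Plis}. Second, an inhomogeneous foliation provides no Jacobi fields to work with. We overcome both obstacles in this paper.

Throughout, $n\ge2$ and $X:\Sigma^n\to\R^{n+1}$ is an immersion of a connected oriented manifold with boundary. It has unit normal $\nu$, outward conormal $\mathfrak n$, shape operator $A=-d\nu$ and mean curvature $H$. Regularity classes are meant up to the boundary, and $X$ is usually omitted from the notation. For a foliation $\F$, let $\V_p$ be the tangent space of the leaf through $p$. Near a regular point the local leaves, or plaques, are the fibres of a submersion $\pi$.

\begin{definition}\label{defData}
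An immersed $C^1$ submanifold is \emph{locally $\F$-invariant} if its tangent space at every point $p$ contains $\V_p$. Let $U\subset\partial\Sigma$ be a non-empty open set of regular points. We say that $\Sigma$ has \emph{$\F$-invariant Cauchy data along $U$} if $U$ is locally $\F$-invariant and $d\pi(T\Sigma)$ is locally constant along the plaques in $U$.
\end{definition}

The letter $\W$ denotes a smooth function on symmetric $n\times n$ matrices, invariant under orthogonal conjugation. We call $\Sigma$ \emph{elliptic Weingarten} if $\W(A)=0$ and $D\W(A)$ is positive definite at every point of $\Sigma$. As usual, a $C^1$ minimal or CMC hypersurface is a weak solution, and is therefore smooth in its interior. Our main result is

\begin{theorem}\label{main}
Let $\F$ be a singular Riemannian foliation of $\R^{n+1}$. Suppose that $\Sigma$ has $\F$-invariant Cauchy data along some $U\subset\partial\Sigma$ and is
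\begin{itemize}
\item[\rm(i)] of class $C^1$ and minimal; or
\item[\rm(ii)] of class $C^1$ and CMC; or
\item[\rm(iii)] of class $C^2$ and elliptic Weingarten; or
\item[\rm(iv)] of class $C^4$ and a solution of $\Delta_\Sigma H=\W(A)$, with $H$ and $\partial_{\mathfrak n}H$ locally constant along the plaques in $U$.
\end{itemize}
Then $\Sigma$ is locally $\F$-invariant.

Suppose further that $\partial\Sigma$ is locally $\F$-invariant, and that $\Sigma$ is complete or $X(\Sigma)$ is closed. Then $X(\Sigma)$ is a union of leaves.
\end{theorem}

No regularity is asked of $U$ beyond that of $\Sigma$. In (i) and (ii) this is just enough for the Cauchy data to be defined and continuous.

If $U\subset S^n(R)$ has unit normal $N$ in the sphere, the contact angle $\theta$ is defined by $\nu=\cos\theta\,X/R+\sin\theta\,N$. In this situation we get

\begin{corollary}\label{cor}
Let $\F$ be the cone over a singular Riemannian foliation of $S^n(R)$, and let $U\subset\partial\Sigma$ be non-empty, open, locally $\F$-invariant and contained in $S^n(R)$. If $\theta$ is locally constant along the leaves in $U$, then the conclusions of Theorem \ref{main} hold in each of the cases {\rm(i)--(iv)}.
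\end{corollary}

\begin{remark}
Taking for $\F$ the orbits of $G$, we recover all of \cite[Theorem 1.3]{MQWZ}, without the analyticity assumption. Indeed, constant $H_r>0$ and one elliptic point make $\Sigma$ elliptic Weingarten (see the proof of \cite[Proposition 3.2]{BC}). Helfrich-type hypersurfaces in the sense of \cite{MQWZ} fall under (iv); see Section \ref{sec6}.
\end{remark}

On its regular set, $\F$ is a Riemannian foliation with basic mean curvature. This condition is also necessary, which settles Problem \ref{P1} for analytic foliations and non-zero constant mean curvature.

\begin{theorem}\label{converse}
Let $\F$ be any real analytic regular foliation of codimension at least $2$ of an open set $O\subset\R^{n+1}$, and fix $H_0\ne0$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] Every connected $C^1$ hypersurface in $O$ with $H\equiv H_0$ and with $\F$-invariant Cauchy data along some $U$ is locally $\F$-invariant.
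\item[\rm(b)] $\F$ is Riemannian and has basic mean curvature.
\end{itemize}
\end{theorem}

The last two results concern the hypothesis on the angle. For a smooth boundary it is needed only on a small set.

\begin{theorem}\label{thin}
Let $\F$ be a singular Riemannian foliation of $\R^{n+1}$. Let $\Sigma$ be as in {\rm(i)--(iii)}, and smooth up to a locally $\F$-invariant open set $U\subset\partial\Sigma$ of regular points. Suppose that the leafwise derivative of $d\pi(T\Sigma)$ along $U$ vanishes to infinite order at one point, or vanishes on a set of Hausdorff dimension greater than $n-2$. Then the conclusions of Theorem \ref{main} hold.
\end{theorem}

The hypothesis cannot be omitted. This is known for minimal surfaces spanning several coaxial circles \cite{GH} and for immersed CMC surfaces spanning one circle \cite{Kapouleas}. We show that it remains so for compact embedded minimal hypersurfaces with connected homogeneous boundary.

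\begin{theorem}\label{break}
Let $G\subset SO(n+1)$ be the connected linear isotropy group of one of the seven rank two symmetric spaces
\[
\frac{SU(3)}{SO(3)},\quad \frac{SO(m+4)}{SO(2)\times SO(m+2)}\ (m=1,2,3),\quad SO(5),\quad \frac{G_2}{SO(4)},\quad G_2 .
\]
Then some principal orbit of $G$ is the boundary of a smooth compact connected embedded minimal hypersurface of $\R^{n+1}$ which is not $G$-invariant.
\end{theorem}

Section \ref{sec2} collects facts on foliations and reduces Theorem \ref{main} to a local statement. Section \ref{sec3} gives examples, including those of Theorem \ref{break}. In Section \ref{sec4} we prove unique continuation from a $C^1$ boundary. Cases (i)--(iii) are settled in Section \ref{sec5} and case (iv) in Section \ref{sec6}. Section \ref{sec7} proves Theorems \ref{converse} and \ref{thin}, and Appendix \ref{secA} proves the Carleman estimate.

\section{Preliminaries}\label{sec2}

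\subsection{Singular Riemannian foliations}
A \emph{singular Riemannian foliation} of $\R^{n+1}$ is a partition into connected injectively immersed submanifolds with two properties. The spaces $\V_p$ are spanned by smooth vector fields tangent to all leaves, and a line perpendicular to one leaf is perpendicular to every leaf it meets. We use the following facts.
\begin{itemize}
\item[(F1)] The points whose leaves have a given dimension form a union of embedded submanifolds, the strata. The regular stratum, where this dimension is maximal, is open and dense, and $\F$ is a Riemannian foliation on it. The other strata have codimension at least $2$ \cite[\S2.3]{LT}.
\item[(F2)] Let $p$ lie in a stratum $S$ of codimension $2$. There is a diffeomorphism from a neighbourhood of $p$ to one of $0\in T_pS\oplus N_pS$, with identity differential at $p$, which carries $\F$ to the product of a foliation of $T_pS$ by parallel affine subspaces and the foliation of $N_pS$ by concentric circles \cite[\S\S2.1, 2.3]{LT}.
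\item[(F3)] On the regular stratum the mean curvature vector $\vec H$ of the leaves is basic, that is, $\pi$-projectable \cite{AR,LR}.
\end{itemize}
A function is \emph{basic} if it is constant on plaques. For a Riemannian submersion, $\Delta(f\circ\pi)=(\Delta f)\circ\pi-\langle\vec H,\nabla(f\circ\pi)\rangle$. Hence a regular foliation is Riemannian with basic mean curvature exactly when
\begin{equation}\label{iso}
|\nabla f|^2\text{ and }\Delta f\text{ are basic for every local smooth basic }f.
\end{equation}
At regular points we use nothing but \eqref{iso}. The next lemma is Cartan's classical argument with parallel hypersurfaces.

\begin{lemma}\label{basic}
Assume \eqref{iso}, and let $S$ be a smooth hypersurface which is a union of plaques. Then its principal curvatures are basic, and $\Delta_S\psi$ is basic for every smooth basic $\psi$.
\end{lemma}

\begin{proof}
Let $\rho$ be the pull-back of the signed distance to $\pi(S)$ in the local quotient. Then $|\nabla\rho|=1$ and $\rho|_S=0$. The normal lines $p+t\nu(p)$ are the integral curves of the projectable field $\nabla\rho$. Therefore
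\[
\Delta\rho\,(p+t\nu(p))=-\sum_i\frac{\kappa_i(p)}{1-t\kappa_i(p)}
\]
depends only on $\pi(p)$ and $t$, for small $t$. So all power sums of the $\kappa_i$ are basic. Extending $\psi$ to a basic function near $S$, the second claim follows from
\[
\Delta_S\psi=\Delta\psi-\big\langle\nabla\rho,\nabla\langle\nabla\rho,\nabla\psi\rangle\big\rangle-\Delta\rho\,\langle\nabla\rho,\nabla\psi\rangle.\qedhere
\]
\end{proof}

\subsection{Adapted graphs}
Let $p\in\Sigma$ be a regular point with $\V_p\subset T_p\Sigma$, and put $k=\dim\V_p$. Choose coordinates $(x,y,z)\in\R^k\times\R^{n-k}\times\R$ centred at $p$ such that $\pi=(y,z)$, $T_p\Sigma=\ker dz$ and $dz(\nu)>0$. Write $q=(x,y)=(q',q_n)$. Near $p$ the hypersurface is a graph $z=u(q)$, which we call an \emph{adapted graph}. We set
\[
w=(w_1,\dots,w_k)=D_xu .
\]
Local $\F$-invariance means $w\equiv0$.

If $p$ is an interior point, $u$ is defined on a box $Q$ about $0$, which we shrink freely. If $p$ lies in a locally $\F$-invariant open set $U\subset\partial\Sigma$, we may arrange that $u$ is defined on $\Omega\cup\Gamma$, where
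\begin{equation}\label{domain}
\Omega=\{q\in Q:q_n>\gamma(q')\},\quad\Gamma=\{q\in Q:q_n=\gamma(q')\},\quad\gamma\in C^1,\ \gamma(0)=0 .
\end{equation}
In that case $\gamma$ and $u|_\Gamma$ do not depend on $x$, and $w=0$ on $\Gamma$. The Cauchy data are invariant exactly when $Du|_\Gamma$ is also independent of $x$. We write $d=\operatorname{dist}(\cdot,\Gamma)$.

On a graph, $\W(A)=F(q,j^2u)$, where $j^2u=(u,Du,D^2u)$ and $F(q,z,\eta,M)$ is smooth. The second fundamental form is a positive multiple of $D^2u$ plus lower order terms. So $F_M$ is positive definite wherever $D\W(A)$ is. The following identity replaces the Jacobi equation.

\begin{lemma}\label{linear}
Assume \eqref{iso}. Where $u$ is smooth,
\[
\partial_{x_i}[F(q,j^2u)]=a^{jl}\partial_{jl}w_i+\Lambda_i(w,Dw),\qquad a=F_M(q,j^2u),
\]
where $\Lambda_i$ is linear, with coefficients that are smooth functions of $(q,j^2u)$.
\end{lemma}

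\begin{proof}
By the chain rule, only the term $F_{x_i}(q,j^2u)$ needs attention. Let $\mathring J$ be obtained from the jet $J=j^2u(q)$ by setting to zero every entry with an $x$-index. It is the jet of a function of $y$ alone, so $F_{x_i}(q,\mathring J)=0$ by Lemma \ref{basic}. The non-zero entries of $J-\mathring J$ are entries of $w$ and $Dw$. Now integrate the derivative of $F_{x_i}$ along the segment from $\mathring J$ to $J$.
\end{proof}

\subsection{From local to global invariance}

\begin{proposition}\label{propagate}
Let $\Int\Sigma$ be smooth. Assume that in every adapted graph at an interior point, $w$ vanishes identically once it vanishes on a non-empty open set. If a non-empty open subset of $\Sigma$ is locally $\F$-invariant, then so is $\Sigma$.
\end{proposition}

\begin{proof}
The set $\Sigma_0=\{p:\V_p\subset T_p\Sigma\}$ is closed, being the common zero set of the functions $\langle V,\nu\rangle$ with $V$ smooth and tangent to $\F$. Let $Z\neq\emptyset$ be the interior of $\Sigma_0\cap\Int\Sigma$. By assumption, $Z$ contains every regular point of $\bar Z\cap\Int\Sigma$.

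Let $p\in\bar Z\cap\Int\Sigma$ lie in a stratum $S$ of codimension $2$. By (F2) there is a local smooth field $V$ tangent to $\F$ with $V(p)=0$, such that $\mathcal J=DV(p)$ vanishes on $T_pS$ and is a quarter turn on $N_pS$. The function $\langle V,\nu\rangle$ vanishes on $Z$, so its differential vanishes at $p$. Thus $\langle\mathcal Je,\nu\rangle=0$ for $e\in T_p\Sigma$, and also for $e=\nu$ since $\mathcal J$ is skew. Hence $\nu(p)\in T_pS$, and $X$ is transverse to $S$ at $p$. So in a small ball about $p$ in $\Sigma$, the regular points are the complement of a submanifold of codimension $2$. This complement is connected and meets $Z$, hence lies in $Z$. As $\Sigma_0$ is closed, $p\in Z$.

The remaining singular points of $\Int\Sigma$ form a closed set of Hausdorff dimension at most $n-2$. Its complement is connected and dense, and we have shown that $Z$ is open and closed in that complement. Therefore $\Sigma_0=\Sigma$.
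\end{proof}

The next statement follows the argument of \cite[Proposition 2.4 and Section 7]{MQWZ}.

\begin{proposition}\label{global}
Let $\Sigma$ and $\partial\Sigma$ be locally $\F$-invariant. If $\Sigma$ is complete or $X(\Sigma)$ is closed, then $X(\Sigma)$ is a union of leaves.
\end{proposition}

\begin{proof}
Any two points of a leaf are joined by a chain of integral curves of compactly supported smooth fields tangent to $\F$. Let $c:\R\to\R^{n+1}$ be an integral curve of such a field $V$, with $c(0)\in X(\Sigma)$. The field $V$ induces continuous vector fields on $\Int\Sigma$ and on $\partial\Sigma$. By Peano's theorem on these manifolds and uniqueness in $\R^{n+1}$, the curve $c$ lifts near $t_0$ through every preimage of $c(t_0)$. So $c^{-1}(X(\Sigma))$ is open, and it equals $\R$ if $X(\Sigma)$ is closed. Lifts through a given point are unique because $X$ is locally injective, and they have bounded speed. If $\Sigma$ is complete, a maximal lift is therefore defined on $\R$.
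\end{proof}

\section{Various examples}\label{sec3}

\subsection{Inhomogeneous foliations and rough boundaries}
Theorem \ref{main} applies to the orbits of any connected Lie group of Euclidean motions, compact or not, and to the cone over any isoparametric foliation of a sphere. It also applies to Radeschi's Clifford foliations \cite{Radeschi}, most of which are inhomogeneous. For a Clifford system $P_0,\dots,P_m$ on $\R^{2l}$ with $l>m+1$, the leaves in $S^{2l-1}(1)$ are the fibres of
\[
\pi_C(x)=(\langle P_0x,x\rangle,\dots,\langle P_mx,x\rangle).
\]
In Corollary \ref{cor} one may then take $U=\pi_C^{-1}(U^*)$, where $U^*$ is any $C^1$ hypersurface of the open unit ball of $\R^{m+1}$, and $\theta$ a function of $\pi_C$.

A $C^1$ minimal hypersurface need have no H\"older regularity of its normal at the boundary. The function $g(\zeta)=\sum_{j\ge1}j^{-2}\zeta^{2^j}$ is continuous on the closed unit disk and is H\"older continuous near no point of the circle. The Weierstrass formula $\operatorname{Re}\int(1-g^2,\,i(1+g^2),\,2g)\,d\zeta$ gives a $C^1$ minimal immersion of the closed disk with Gauss map $g$. Its product with $\R^{n-2}$ satisfies the hypotheses of Theorem \ref{main} for the translations of $\R^{n-2}$.

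\subsection{Symmetry breaking}
We prove Theorem \ref{break} by bifurcation from truncations of an invariant minimal hypersurface. The general scheme is that of Smoller and Wasserman \cite{SW}. The main point is to find a truncation which is degenerate, but not in an invariant direction.

\begin{proof}[Proof of Theorem \ref{break}]
The principal orbits in $S^n(1)$ are isoparametric, with $g$ distinct principal curvatures and multiplicities $m_1,m_2$. Define $\omega_0,\omega_1>0$ by
\[
4\omega_i^2=4(g-1-i)(n-1)-(n-2)^2 .
\]
The seven cases give the following values, with $(g,n)=(4,9)$ occurring twice.
\[
\begin{array}{c|cccccc}
(g,n)&(3,4)&(4,5)&(4,7)&(4,9)&(6,7)&(6,13)\\\hline
4\omega_0^2&20&39&47&47&95&119\\
4\omega_1^2&8&23&23&15&71&71
\end{array}
\]
In every case
\begin{equation}\label{ratio}
1<\omega_0/\omega_1<2 .
\end{equation}

\textbf{Part 1: the invariant hypersurface.} Use polar coordinates $(r,\varphi)$, $0\le\varphi\le\pi/g$, on the orbit space, and put $v=\sin^{m_1}(g\varphi/2)\cos^{m_2}(g\varphi/2)$. Let $s$ be arc length on a profile curve, let $dt=ds/r$, and denote $d/dt$ by a dot. The invariant minimal hypersurfaces are given by
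\[
\dot r=r\sin\alpha,\qquad\dot\varphi=\cos\alpha,\qquad\dot\alpha=n\cos\alpha-\frac{v_\varphi}{v}\sin\alpha .
\]
There is a solution issuing from $(r,\varphi,\alpha)=(1,0,0)$ whose hypersurface $S$ is smooth across the singular orbit $\{s=0\}$; see \cite{FK,Wang} and \cite[Section 3.3]{MQWZ}.

We have $\frac{d}{dt}(v\sin\alpha)=nv\cos^2\alpha$. So after any positive time, $(\varphi,\alpha)$ stays in a compact subset of $(0,\pi/g)\times(0,\pi)$. By LaSalle's principle it tends to $(\varphi_*,\pi/2)$, where $\varphi_*$ is the unique critical point of $v$ in $(0,\pi/g)$. This limit represents the minimal cone. Moreover $r$ is strictly increasing. Hence $S_\lambda=\{s\le\lambda\}$ is compact, connected, embedded, and bounded by one principal orbit.

\textbf{Part 2: Jacobi fields.} Let $L=\Delta_S+|A|^2$, $T=\nabla s$, $\underline V=r^{n-1}v$ and $\beta=\underline V'/\underline V$, where $'=d/ds$. Then $AT=\kappa T$, where $\kappa$ is the curvature of the profile curve, and $\Delta_Sf=f''+\beta f'$ for $f=f(s)$. The support function $\sigma=\langle X,\nu\rangle$ is a non-zero invariant solution of $L\sigma=0$. Consider also the equation
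\begin{equation}\label{ceq}
(c'+\beta c)'+(|A|^2+2\kappa^2)c=0 .
\end{equation}
It has a non-zero solution which is bounded near $s=0$. Indeed, $\underline V$ increases near $0$, so the right side of
\[
c(s)=\frac1{\underline V(s)}\int_0^s\underline V(s_1)\Big(1-\int_0^{s_1}(|A|^2+2\kappa^2)c\Big)ds_1
\]
is a contraction of $C[0,\delta]$ for small $\delta$.

Choose $\psi(s)$ and $b(s)$ with $\psi'=c$ and $b'=-2\kappa c$. For $e\in\R^{n+1}$ put $\ell=\langle X,e\rangle$, $\nu_e=\langle\nu,e\rangle$ and
\[
J_e=\langle cT+b\nu,e\rangle=\langle\nabla\psi,\nabla\ell\rangle+b\nu_e .
\]
Recall that $\nabla^2\ell=\nu_eA$, $\nabla\nu_e=-A\nabla\ell$, $L\nu_e=0$ and $\operatorname{Ric}=-A^2$. Also $\nabla b=-2A\nabla\psi$, so $\Delta_S b=-2\langle A,\nabla^2\psi\rangle$ by the Codazzi equation. With Bochner's formula we get
\begin{align*}
L\langle\nabla\psi,\nabla\ell\rangle&=\langle\nabla\Delta_S\psi+|A|^2\nabla\psi-2A^2\nabla\psi,\nabla\ell\rangle+2\langle A,\nabla^2\psi\rangle\nu_e,\\
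L(b\nu_e)&=4\langle A^2\nabla\psi,\nabla\ell\rangle-2\langle A,\nabla^2\psi\rangle\nu_e .
\end{align*}
The sum vanishes by \eqref{ceq}, so $LJ_e=0$ for $s>0$. The function $J_e$ is bounded near the singular orbit, which has codimension $m_1+1\ge2$ in $S$. Hence $J_e$ extends to a smooth Jacobi field on $S$.

\textbf{Part 3: a degenerate truncation.} The quantities $r\beta$, $r^2\beta'$, $r\kappa$ and $r^2|A|^2$ are continuous functions of $(\varphi,\alpha)$. They converge to their values on the cone, namely $n-1$, $-(n-1)$, $0$ and $(g-1)(n-1)$; see \cite{PT} for the last one. Thus, as $t\to\infty$,
\begin{align*}
\ddot\sigma+(n-2+o(1))\dot\sigma+\big((g-1)(n-1)+o(1)\big)\sigma&=0,\\
\ddot c+(n-2+o(1))\dot c+\big((g-2)(n-1)+o(1)\big)c&=0 .
\end{align*}
By continuous dependence on the coefficients, $\sigma$ and $c$ have infinitely many zeros, and the gaps in $t$ between consecutive zeros tend to $\pi/\omega_0$ and $\pi/\omega_1$ respectively. By \eqref{ratio}, two consecutive large zeros of $c$ cannot both be zeros of $\sigma$. So there is $\lambda_0>0$ such that $c=0$ and $\sigma\ne0$ at $s=\lambda_0$.

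Let $K$ be the Dirichlet kernel of $L$ on $S_{\lambda_0}$. Normalizing $b(\lambda_0)=0$, we get $J_e\in K$ for all $e$, so $K\neq0$. If $f\in K$ is $G$-invariant, Green's formula for $f$ and $\sigma$ gives $\sigma(\lambda_0)f'(\lambda_0)=0$. Then $f(\lambda_0)=f'(\lambda_0)=0$, and so $f=0$.

\textbf{Part 4: bifurcation.} For $\lambda$ near $\lambda_0$, identify $S_\lambda$ with $S_{\lambda_0}$ equivariantly by reparametrizing $s$ near the boundary. For small $f\in C^{2,1/2}(S_{\lambda_0})$ vanishing on the boundary, let $\mathcal A_\lambda(f)$ be the area of the normal graph of $f$ over $S_\lambda$. Its $L^2$-gradient is a smooth equivariant map into $C^{0,1/2}$. It vanishes at $f=0$, and its linearization at $(\lambda_0,0)$ is $-L$.

Lyapunov--Schmidt reduction gives a smooth family of functions $\mathcal R_\lambda$ on a ball in $K$, whose critical points correspond to the small minimal graphs. The Hessian of $\mathcal R_\lambda$ at $0$ is the Schur complement of the index form of $S_\lambda$. So it has the same nullity as $S_\lambda$, and its index is $\operatorname{ind}S_\lambda-\operatorname{ind}S_{\lambda_0}$. The Dirichlet eigenvalues of $-L$ on $S_\lambda$ are continuous and strictly decreasing in $\lambda$. Hence, for $\lambda$ near $\lambda_0$, the origin is a non-degenerate minimum of $\mathcal R_\lambda$ if $\lambda<\lambda_0$ and a non-degenerate maximum if $\lambda>\lambda_0$.

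A minimum and a maximum have different critical groups. On the other hand, the critical groups at $0$ are constant in a smooth family for which $0$ is the only critical point in a fixed ball \cite[Chapter 8]{MW}. So there are minimal graphs with $(\lambda_j,f_j)\to(\lambda_0,0)$ and $f_j\ne0$. For large $j$ they are embedded, and they are smooth by Schauder theory. Since $K$ contains no non-zero invariant function, the implicit function theorem in the space of invariant functions shows that $f_j$ is not invariant for large $j$. Its graph is then not $G$-invariant, while its boundary is the orbit $\partial S_{\lambda_j}$.
\end{proof}

\section{Unique continuation from a \texorpdfstring{$C^1$}{C1} boundary}\label{sec4}

In this section $\Omega$ and $\Gamma$ are any sets of the form \eqref{domain}.

\subsection{The linear theorem}
The idea is to regard $\Gamma$ as the boundary at infinity of an almost hyperbolic metric. We take this point of view from Mazzeo \cite{Mazzeo}, who proved unique continuation at infinity on asymptotically hyperbolic manifolds. We give a direct proof at the low regularity needed here.

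\begin{theorem}\label{ucp}
Let $a=(a^{jl})$ be symmetric, positive definite and continuous on $Q$, and smooth in $\Omega$, with
\begin{equation}\label{small}
d\,|Da|\to0\quad\text{as }q\to0\text{ in }\Omega .
\end{equation}
Let $w:Q\to\R^m$ be smooth in $\Omega$ and zero outside $\Omega$, with
\begin{equation}\label{pointwise}
|a^{jl}\partial_{jl}w|\le Cd^{-1}(|w|+|Dw|)\quad\text{in }\Omega .
\end{equation}
Assume one of the following.
\begin{itemize}
\item[\rm(a)] $w\in W^{1,2}(Q)$, and $\dv(aDw)=\dv f+f_0$ weakly in $Q$, where $|f|\le C|w|$ and $|f_0|\le C(|w|+|Dw|)$.
\item[\rm(b)] $w\in W^{2,2}(Q)$, and $|a^{jl}\partial_{jl}w|\le C(|w|+|Dw|)$ a.e.\ in $Q$.
\end{itemize}
Then $w=0$ near $0$.
\end{theorem}

\begin{proof}
\textbf{Part 1: $w$ vanishes to infinite order on $\Gamma$.} Let $\Gamma'$ be a compact neighbourhood of $0$ in $\Gamma$. We claim that for every $\delta>0$ there is $\rho_0>0$ such that
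\begin{equation}\label{decay}
\int_{B_{\rho/2}(q)}|w|^2\le\delta\int_{B_\rho(q)}|w|^2\qquad(q\in\Gamma',\ \rho\le\rho_0).
\end{equation}
Otherwise \eqref{decay} fails along sequences $q_i\to q_\infty$ and $\rho_i\to0$. Normalize $w(q_i+\rho_i\,\cdot)$ to have unit norm in $L^2(B_1)$. These functions are bounded in $W^{1,2}(B_{3/4})$ in case (a), by Caccioppoli's inequality. They are bounded in $W^{2,2}(B_{3/4})$ in case (b), by the interior $W^{2,2}$ estimate. A subsequence converges weakly in that space and strongly in $L^2(B_{3/4})$. The limit $w_\infty$ solves $a^{jl}(q_\infty)\partial_{jl}w_\infty=0$, so it is analytic. It vanishes on a half-ball because $\Gamma$ is $C^1$. Thus $w_\infty=0$, which contradicts $\int_{B_{1/2}}|w_\infty|^2\ge\delta$.

Iterating \eqref{decay} and using the same interior estimates, we obtain
\[
\int_{B_\rho(q)}(|w|^2+|Dw|^2)\le C_N\rho^N
\]
for every $N$, uniformly in $q\in\Gamma'$. Near $0$ the strip $\{d<\rho/2\}$ is covered by $O(\rho^{1-n})$ such balls. Summing over dyadic strips gives, for a fixed small ball $B$ about $0$,
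\begin{equation}\label{flat}
\int_{\Omega\cap B}d^{-N}(|w|^2+|Dw|^2)<\infty\qquad\text{for every }N .
\end{equation}

\textbf{Part 2: flattening.} After a linear change of variables, $a(0)=I$ and $D\gamma(0)=0$. Let $\varrho$ be a mollifier supported in the unit ball of $\R^{n-1}$, and put
\[
\Psi(\xi,t)=\Big(\xi,\ t+\int\gamma(\xi-t\zeta)\varrho(\zeta)\,d\zeta\Big).
\]
This is a $C^1$ diffeomorphism near $0$ with $D\Psi(0)=I$. It sends $\{t=0\}$ to $\Gamma$ and $\{t>0\}$ to $\Omega$, and $d\circ\Psi$ is comparable to $t$. For $t>0$ it is smooth, and
\[
t|D^2\Psi|\le C\sup_{|\xi'-\xi|\le t}|D\gamma(\xi')|\to0\quad\text{as }(\xi,t)\to0 .
\]
Replace $w$ by $w\circ\Psi$ and $a$ by $(D\Psi)^{-1}(a\circ\Psi)(D\Psi)^{-T}$. Then \eqref{small}, \eqref{pointwise} and \eqref{flat} hold with $t$ in place of $d$. After a dilation, Lemma \ref{carleman} applies to $\mathcal L=\dv(aD\,\cdot)$. In the notation of that lemma we have on $\mathcal D$
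\[
|\mathcal Lw|^2\le C\mathcal E(w),\qquad\int_{\mathcal D}e^{2\tau\phi}\mathcal E(w)<\infty\quad\text{for all }\tau\ge0,
\]
the latter by \eqref{flat} and $e^\phi\le1/t$.

\textbf{Part 3: conclusion.} Note that $\mathcal D=\{\phi>\phi_0\}$ with $\phi_0=-\log\varepsilon$. Put $\mathcal D_1=\{\phi>\phi_0+2\}$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\sigma>0$ the function $v=\chi(\phi-\phi_0)\chi(t/\sigma)w$ has compact support in $\mathcal D$. The first and second derivatives of the cut-off factors are $O(t^{-1})$ and $O(t^{-2})$, so $|\mathcal Lv|^2\le C\mathcal E(w)$ uniformly in $\sigma$. Apply Lemma \ref{carleman} to the components of $v$ and let $\sigma\to0$. This gives
\[
\tau\int_{\mathcal D_1}e^{2\tau\phi}\mathcal E(w)\le C\int_{\mathcal D_1}e^{2\tau\phi}\mathcal E(w)+Ce^{2\tau(\phi_0+2)}\int_{\mathcal D}\mathcal E(w).
\]
Hence $(\tau-C)\int_{\mathcal D_1}\mathcal E(w)\le C\int_{\mathcal D}\mathcal E(w)$ for all large $\tau$. So $w=0$ on $\mathcal D_1$, which contains a half-ball about $0$.
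\end{proof}

\begin{remark}\label{interior}
The classical interior statement is a special case. Let $a$ and $w$ be smooth on a connected open set, with $|a^{jl}\partial_{jl}w|\le C(|w|+|Dw|)$ locally. If $w$ vanishes on a non-empty open set, then $w\equiv0$. Otherwise some ball on which $w=0$ touches the support of $w$, and (b) applies to the exterior of that ball.
\end{remark}

\subsection{Derivative bounds}
Condition \eqref{small} is automatic for linearizations of nonlinear equations.

\begin{lemma}\label{growth}
Let $P^j(q,z,\eta)$, $B(q,z,\eta)$ and $F(q,z,\eta,M)$ be smooth.
\begin{itemize}
\item[\rm(1)] If $u\in C^1(\Omega\cup\Gamma)\cap C^\infty(\Omega)$ solves $\partial_j[P^j(q,u,Du)]+B(q,u,Du)=0$ and $P_\eta$ is positive definite, then $d|D^2u|\to0$ as $q\to0$.
\item[\rm(2)] If $u\in C^2(\Omega\cup\Gamma)$ solves $F(q,j^2u)=0$ and $F_M(q,j^2u)$ is positive definite on $\Omega\cup\Gamma$, then $u\in C^\infty(\Omega)$ and $d|D^3u|\to0$ as $q\to0$.
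\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho=d(q)/2$ and $\zeta\in B_1$.

(1) The functions $v(\zeta)=\rho^{-1}(u(q+\rho\zeta)-u(q))$ are bounded in $C^1$ and solve equations of the same form with uniform structure constants. By \cite[Theorem 13.1]{GT} and Schauder estimates they are bounded in $C^3(B_{1/2})$. Since $Dv-Du(q)\to0$ uniformly, interpolation gives $\rho D^2u(q)=D^2v(0)\to0$.

(2) Interior smoothness is \cite[Lemma 17.16]{GT}. The maps
\[
v(\zeta)=\rho^{-1}\big(Du(q+\rho\zeta)-Du(q)\big)-D^2u(q)\zeta
\]
tend to $0$ in $C^1(B_1)$. Differentiating the equation gives $a^{jl}\partial_{jl}v=\rho f$, where $a=F_M$ and $f$ are smooth functions of $(q,j^2u)$, evaluated at $q+\rho\zeta$. The $W^{2,p}$ estimate \cite[Theorem 9.11]{GT} bounds $v$ in $C^{1,1/2}(B_{3/4})$. So $a$ and $f$ are bounded in $C^{0,1/2}(B_{3/4})$. Schauder's estimate now yields $\rho|D^3u(q)|=|D^2v(0)|\le C(\sup|v|+\rho)\to0$.
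\end{proof}

\section{Proof of the main theorem}\label{sec5}

\begin{theorem}\label{localthm}
Assume \eqref{iso} near $U$. Let $\Sigma$ be as in {\rm(i)--(iii)}, with $\F$-invariant Cauchy data along $U$. Then in an adapted graph at a point of $U$ we have $w=0$ near $0$.
\end{theorem}

\begin{proof}
Parts 1--3 treat (i) and (ii), where $H\equiv H_0$. In these cases $w$ is only known to be continuous up to $\Gamma$, so we first extend the equation across $\Gamma$. Part 4 treats (iii).

\textbf{Part 1: extension.} Put
\[
P^j(q,z,\eta)=\partial_{\eta_j}\Big|dz-\sum_l\eta_l\,dq_l\Big|,
\]
using the Euclidean norm of covectors at the point with coordinates $(q,z)$. Then $-P^j(q,z,Du(q))$ is the $j$-th component of the unit normal of the level sets of $z-u$. Taking the divergence of this normal, we see that on every smooth graph
\[
n(H-H_0)=E[u]:=\partial_j[P^j(q,u,Du)]+B(q,u,Du),
\]
with $B$ smooth. The matrix $P_\eta$ is symmetric and positive definite. For $u\in C^1$ we regard $E[u]$ as a distribution. By Lemma \ref{basic},
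\begin{equation}\label{Ebasic}
\partial_{x_i}E[\bar u]=0\quad\text{whenever }\bar u=\bar u(y).
\end{equation}
By mollification this also holds for $\bar u\in C^1$.

Let $\bar u(y)$ be a $C^1$ extension of $u(0,y)$. The invariance of the Cauchy data says that $u=\bar u$ and $Du=D\bar u$ on $\Gamma$. Setting $u=\bar u$ outside $\Omega$, we get $u\in C^1(Q)$ with $w=0$ outside $\Omega$. We claim that
\begin{equation}\label{Eext}
\partial_{x_i}E[u]=0\quad\text{in all of }Q .
\end{equation}
Choose smooth functions $0\le\chi_\sigma(y)\le1$, equal to $1$ near $Q\setminus\Omega$ and to $0$ on $\Omega\cap\{d\ge\sigma\}$, with $|D\chi_\sigma|\le C/\sigma$. Let $\zeta\in C_c^\infty(Q)$. Using $E[u]=0$ in $\Omega$, and then \eqref{Ebasic}, we find
\[
\langle E[u],\zeta_{x_i}\rangle=\langle E[u],\chi_\sigma\zeta_{x_i}\rangle=\langle E[u]-E[\bar u],\chi_\sigma\zeta_{x_i}\rangle .
\]
The last term is an integral over $\Omega\cap\{d<\sigma\}$, a set of measure $O(\sigma)$. On this set $|u-\bar u|+|Du-D\bar u|=o(1)$, so the integrand is $o(1)/\sigma$. Letting $\sigma\to0$ proves \eqref{Eext}.

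\textbf{Part 2: $w\in W^{1,2}$.} The difference quotients $u^h=(u(\cdot+he_i)-u)/h$, $i\le k$, are uniformly bounded. By \eqref{Eext} they solve weakly equations of the form
\[
\partial_j(a_h^{jl}\partial_lu^h+f_h^j)+b_h^l\partial_lu^h+f_h^0=0 .
\]
Here $a_h$ is uniformly elliptic and all coefficients are uniformly bounded. Caccioppoli's inequality bounds $Du^h$ in $L^2_{\rm loc}$. Hence $w\in W^{1,2}$ on a smaller box, and $\partial_{x_i}Du=Dw_i\in L^2$. In particular, the chain rule holds for $x$-derivatives of smooth functions of $(q,u,Du)$.

\textbf{Part 3: the equation for $w$.} With $a=P_\eta(q,u,Du)$, equation \eqref{Eext} becomes
\begin{equation}\label{Ediff}
\partial_j\big(a^{jl}\partial_lw_i+P^j_zw_i+P^j_{x_i}\big)+B_{\eta_l}\partial_lw_i+B_zw_i+B_{x_i}=0 .
\end{equation}
For a function $\Theta(q,z,\eta)$, let $\mathring\Theta$ be obtained by setting $\eta_1=\dots=\eta_k=0$. Along $u$, the difference $\Theta-\mathring\Theta$ is linear in $w$, with coefficients that are smooth functions of $(q,u,Du)$. We apply this to $P^j_{x_i}$ and $B_{x_i}$.

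The inner products among the differentials of $y$ and $z$ are basic. Therefore $\mathring P^j_{x_i}=0$ for $j>k$. For each $j\le k$ the chain rule gives
\[
\partial_j\big[\mathring P^j_{x_i}(q,u,Du)\big]=\mathring P^j_{x_ix_j}+\mathring P^j_{x_iz}w_j+\sum_{l>k}\mathring P^j_{x_i\eta_l}\partial_lw_j .
\]
So the only term of \eqref{Ediff} without a factor $w$ or $Dw$ is
\[
R_i=\sum_{j\le k}\mathring P^j_{x_ix_j}+\mathring B_{x_i}.
\]
For an arbitrary smooth function $\tilde u(y)$, the same computation shows that $R_i(q,\tilde u,D\tilde u)=\partial_{x_i}E[\tilde u]$, which is zero by \eqref{Ebasic}. Hence $R_i\equiv0$. We obtain
\[
\partial_j(a^{jl}\partial_lw+c^jw)+b^l\partial_lw+c^0w=0\quad\text{weakly in }Q,
\]
where the matrices $c^j,b^l,c^0$ are smooth functions of $(q,u,Du)$. This is hypothesis (a) of Theorem \ref{ucp}. In $\Omega$ we have $|Da|+|Dc^j|\le C(1+|D^2u|)$, so Lemma \ref{growth}(1) gives \eqref{small} and \eqref{pointwise}. Therefore $w=0$ near $0$.

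\textbf{Part 4: the Weingarten case.} Let $a=F_M(q,j^2u)$. By Lemma \ref{growth}(2), $u$ is smooth in $\Omega$ and \eqref{small} holds. By Lemma \ref{linear},
\begin{equation}\label{wineq}
|a^{jl}\partial_{jl}w|\le C(|w|+|Dw|)\quad\text{in }\Omega .
\end{equation}
It remains to show that the extension of $w$ by zero lies in $W^{2,2}$. The quotients $u^h$ belong to $C^2(\Omega\cup\Gamma)$ and satisfy $u^h=0$, $Du^h=0$ on $\Gamma$. So their extensions by zero are $C^{1,1}$. Subtracting the equation from its translate gives $|a_h^{jl}\partial_{jl}u^h|\le C$, where the $a_h$ are continuous and tend to $a$ uniformly. Extend $a_h$ and $a$ below $\Gamma$ independently of $q_n$. The inequality then holds a.e.\ in $Q$, and \cite[Theorem 9.11]{GT} bounds $u^h$ in $W^{2,2}_{\rm loc}$. Thus $w\in W^{2,2}$ near $0$, and Theorem \ref{ucp}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, cases (i)--(iii)]
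By Theorem \ref{localthm}, a non-empty open subset of $\Sigma$ is locally $\F$-invariant. In all three cases $\Int\Sigma$ is smooth and elliptic Weingarten, so \eqref{wineq} holds locally in every adapted graph at an interior point. By Remark \ref{interior}, Proposition \ref{propagate} applies. The global statement is Proposition \ref{global}.
\end{proof}

\section{Symmetry of Helfrich hypersurfaces}\label{sec6}

The critical points of $\int_\Sigma(H+c)^2$ satisfy
\begin{equation}\label{helfrich}
\Delta_\Sigma H+(H+c)\Big(|A|^2-\frac{n^2}{2}(H+c)H\Big)=0,
\end{equation}
see \cite[Section 6]{MQWZ}. This equation has the form in case (iv), and so do its versions with area and volume constraints.

\begin{proof}[Proof of Theorem \ref{main}, case (iv)]
Take an adapted graph at a point of $U$, and let $a^{jl}$ be the inverse of the induced metric. Regard $H$ as a function $\psi(q)$ and put $v=D_x\psi$. The pair $(u,\psi)$ solves
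\[
H(q,j^2u)=\psi,\qquad\Phi(q,j^2u,j^2\psi):=\Delta_\Sigma\psi-\W(A)=0 .
\]
Applying Schauder theory to the two equations in turn shows that $u$ is smooth in the interior. By Lemma \ref{basic}, $\Phi_{x_i}$ vanishes on pairs of jets of functions of $y$. Differentiating as in Lemma \ref{linear}, we get
\begin{equation}\label{system}
a^{jl}\partial_{jl}w=\Lambda'(w,Dw,v),\qquad a^{jl}\partial_{jl}v=\Lambda''(w,Dw,D^2w,v,Dv).
\end{equation}
Both right sides are linear. The coefficients of $\Lambda'$ are $C^2$ up to $\Gamma$, and those of $\Lambda''$ are bounded. Differentiate the first equation once more and put $W=(w,Dw,v)\in C^1(\Omega\cup\Gamma)$. Then
\begin{equation}\label{Wineq}
|a^{jl}\partial_{jl}W|\le C(|W|+|DW|)\quad\text{in }\Omega .
\end{equation}

On $\Gamma$ the functions $u$, $Du$ and $\psi$ are independent of $x$, so $W=0$ there. The conormal $\mathfrak n$ is orthogonal to the leaves and projects to the unit normal of $\pi(U)$ in $d\pi(T\Sigma)$. Its $y$-components are therefore independent of $x$. The hypothesis on $\partial_{\mathfrak n}H$ then makes $D\psi|_\Gamma$ independent of $x$, so $Dv=0$ on $\Gamma$. Since $Dw=0$ on $\Gamma$, only the second normal derivative of $w$ could be non-zero there, and it vanishes by the first equation of \eqref{system}. Hence $DW=0$ on $\Gamma$.

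Extend $W$ by zero and $a$ continuously. The field $aDW$ is continuous on $Q$ and vanishes on $\Gamma$. As $Da$ is bounded in $\Omega$, its divergence there is bounded by $C(|W|+|DW|)$. Testing with $(1-\chi_\sigma)\zeta$, with $\chi_\sigma$ as in Section \ref{sec5}, and letting $\sigma\to0$, we see that this is also its weak divergence in $Q$. By Theorem \ref{ucp}(a), $W=0$ near $0$.

Inequality \eqref{Wineq} also holds locally in adapted graphs at interior points. If $w$ vanishes on an open set, then so does $W$, by Lemma \ref{basic}. Remark \ref{interior} and Propositions \ref{propagate} and \ref{global} finish the proof.
\end{proof}

\begin{remark}
The Helfrich-type hypersurfaces of \cite{MQWZ} satisfy \eqref{helfrich} with $H=-c$ and $\partial_{\mathfrak n}H=0$ on the boundary. Then $H+c$ solves a linear second order equation with zero Cauchy data, so $H\equiv-c$ by Theorem \ref{ucp}(a) and Remark \ref{interior}. Case (iv) also covers solutions with non-constant mean curvature.
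\end{remark}

\section{Further discussion on the hypotheses}\label{sec7}

\subsection{The contact angle}

\begin{proof}[Proof of Corollary \ref{cor}]
The singular set is a cone of codimension at least $2$, so it meets $S^n(R)$ in dimension at most $n-2$. We may thus shrink $U$ to a non-empty open set of regular points. There $X/R$ and $N$ are orthogonal to the leaves. They project to the unit normal of $\pi(S^n(R))$ and to the unit normal of $\pi(U)$ in $\pi(S^n(R))$. Hence $d\pi(\nu)$ is locally constant along the plaques in $U$, and Theorem \ref{main} applies.
\end{proof}

The next proof combines a standard reflection with the following strong unique continuation theorem. Let $a$ be Lipschitz and positive definite, and let $w\in W^{2,2}$ satisfy $|a^{jl}\partial_{jl}w|\le C(|w|+|Dw|)$ in a ball. If $w$ vanishes to infinite order at a point, then $w\equiv0$; see \cite{AKS} and \cite[Theorem 17.2.6]{Hormander}. For vector-valued $w$ one sums the Carleman inequality over the components, as in \cite[Lemma 2.6]{GLMY}.

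\begin{proof}[Proof of Theorem \ref{thin}]
The zeros of finite order of a smooth map on $U$ lie in countably many hypersurfaces of $U$. So the second hypothesis implies the first. In an adapted graph at the given point, \eqref{wineq} holds, $w=0$ on $\Gamma$, and $Dw|_\Gamma$ vanishes to infinite order at $0$. In Fermi coordinates $(\xi,t)$ along $\Gamma$ for the metric $a^{-1}$, the inequality reads
\[
|w_{tt}+b^{jl}(\xi,t)w_{\xi_j\xi_l}|\le C(|w|+|Dw|).
\]
If the Taylor series of $w$ at $0$ were non-zero, its lowest term would be a non-zero polynomial solution of $w_{tt}+b^{jl}(0)w_{\xi_j\xi_l}=0$ with zero Cauchy data on $\{t=0\}$. This is impossible, so $w$ vanishes to infinite order at $0$. The odd extension of $w$ in $t$ is $C^{1,1}$ and satisfies the same inequality with the Lipschitz coefficients $b^{jl}(\xi,|t|)$. Hence $w=0$ near $0$, and we conclude as in Section \ref{sec5}.
\end{proof}

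\subsection{The foliation}

\begin{proof}[Proof of Theorem \ref{converse}]
At regular points the proof of Theorem \ref{main} uses only \eqref{iso}, so (b) implies (a).

Assume (a). Take analytic foliated coordinates $(x,Y)$ with $\pi=Y\in\R^m$, $m\ge2$. For $\xi\in\R^m$ put $|\xi|_p=|\sum\xi_jdY_j|_p$. If a basic function $f(Y)$ has first derivatives $\xi\ne0$ and second derivatives $M$ at $p$, then
\[
\dv\frac{\nabla f}{|\nabla f|}(p)=\mathcal M(p,\xi,M):=\frac{\partial^2|\xi|_p}{\partial\xi_j\partial\xi_l}M_{jl}+b(p,\xi)
\]
for some smooth $b$. Since $m\ge2$, this is a non-constant affine function of $M$.

Suppose that $\mathcal M(p,\xi,M)=\pm nH_0$. Let $f$ be the quadratic polynomial in $Y$ with these derivatives and $f(p)=0$. Write $\{f=0\}$ as an adapted graph $z=\bar u(y)$. Its mean curvature at $p$ is $\mp H_0$. By the Cauchy--Kovalevskaya theorem there is an analytic graph $z=u(q)$ with this constant mean curvature and with $u=\bar u$, $Du=D\bar u$ on $\{q_n=0\}$. The equation determines $u_{nn}(0)$, so $j^2u(0)=j^2\bar u(0)$.

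The part of this graph over $\{q_n\ge0\}$ has invariant Cauchy data, and has mean curvature $H_0$ for one of its orientations. By (a), $u$ is independent of $x$. So $j^2u=j^2\bar u$ along the plaque through $p$, and therefore $\mathcal M_{x_i}(p,\xi,M)=0$.

Thus the affine function $M\mapsto\mathcal M_{x_i}(p,\xi,M)$ vanishes on two distinct parallel hyperplanes, and hence identically. In particular $\partial_{x_i}|\xi|_p$ has zero Hessian in $\xi$ on the connected set $\R^m\setminus\{0\}$. Being affine, even and homogeneous of degree one, it is zero. So $|\nabla f|^2$ is basic for every basic $f$. Where $df\neq0$,
\[
\Delta f=|\nabla f|\,\mathcal M+\frac{\langle\nabla f,\nabla|\nabla f|\rangle}{|\nabla f|}
\]
is then basic as well. This applies to the coordinates $Y_j$, and the chain rule gives \eqref{iso}.
\end{proof}

\appendix
\section{The Carleman estimate}\label{secA}

For $(\xi,t)\in\R^{n-1}\times\R$ and $0<\varepsilon<1$ put
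\begin{gather*}
\mathcal D=\{0<t<\varepsilon(1-|\xi|^2)\},\qquad\phi=\log(1-|\xi|^2)-\log t,\\
\mathcal E(v)=t^{-4}|v|^2+t^{-2}|Dv|^2 .
\end{gather*}

\begin{lemma}\label{carleman}
There are $\varepsilon$ and $C$, depending only on $n$, with the following property. Let $a$ be smooth and symmetric on $\mathcal D$ with $|a-I|+t|Da|\le\varepsilon$, and let $\mathcal L=\dv(aD\,\cdot)$. Then
\[
\tau\int e^{2\tau\phi}\mathcal E(v)\le C\int e^{2\tau\phi}|\mathcal Lv|^2\qquad\text{for all }v\in C_c^\infty(\mathcal D),\ \tau\ge1/\varepsilon .
\]
\end{lemma}

\begin{proof}
On $\mathcal D$ we have $tD\phi=-e_n+O(\varepsilon)$ and $t^2D^2\phi=e_n\otimes e_n+O(\varepsilon)$. Hence $Y=aD\phi$ and $\mu=Y\cdot D\phi$ satisfy
\begin{gather*}
tY=-e_n+O(\varepsilon),\qquad t^2DY=e_n\otimes e_n+O(\varepsilon),\\
t^2\mu=1+O(\varepsilon),\qquad t^4\dv(\mu Y)=3+O(\varepsilon).
\end{gather*}
Put $f=e^{\tau\phi}v$, $I_0=\tau^3\int t^{-4}f^2$ and $I_1=\tau\int t^{-2}|Df|^2$. Then $e^{\tau\phi}\mathcal Lv=T_1+T_2+T_3$, where
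\[
T_1=\mathcal Lf+\tau^2\mu f,\quad T_2=-2\tau(Y\cdot Df+t^{-2}f),\quad T_3=\tau(2t^{-2}-\dv Y)f .
\]
Integration by parts gives
\begin{align*}
-2\tau\int(\mathcal Lf)\,Y\cdot Df&=\tau\int\big(2a^{jl}f_l\,\partial_jY^i\,f_i-\partial_i(Y^ia^{jl})f_jf_l\big)\\
&\ge2\tau\int t^{-2}f_t^2-(1+C\varepsilon)I_1,\\
-2\tau\int(\mathcal Lf)\,t^{-2}f&=2\tau\int t^{-2}a^{jl}f_jf_l-4\tau\int t^{-3}f\,a^{nl}f_l\\
&\ge(2-C\varepsilon)I_1-C\tau^{-1}(I_0+I_1),\\
\tau^2\int\mu f\,T_2&=\tau^3\int\big(\dv(\mu Y)-2\mu t^{-2}\big)f^2\ge(1-C\varepsilon)I_0 .
\end{align*}
Adding these, we get $\int T_1T_2\ge\frac12(I_0+I_1)$ for small $\varepsilon$. Thus
\[
\int(T_1+T_2)^2\ge4\int T_1T_2\ge2(I_0+I_1).
\]
Since $\int T_3^2\le C\tau^{-1}I_0$, it follows that $I_0+I_1\le C\int e^{2\tau\phi}|\mathcal Lv|^2$. Finally $e^{\tau\phi}|Dv|\le|Df|+C\tau|f|/t$, so $\tau\int e^{2\tau\phi}\mathcal E(v)\le C(I_0+I_1)$.
\end{proof}

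\end{document}
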